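\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Size and online anti-Ramsey numbers of sparse and dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\bf size anti-Ramsey number} $AR_s(H)$ counts the edges needed in a graph that cannot be properly edge-colored without a rainbow copy of $H$. We characterize the bounded degree graphs that asymptotically attain its general lower bound. In particular, it is $(1/4+o(1))k^2$ for paths and cycles with $k$ edges. We also find its order of magnitude for all graphs of bounded degeneracy and all Tur\'an graphs, and determine the online anti-Ramsey number of $K_n$ up to a factor $O(\log n)$.
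\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple, and colors are positive integers. An edge-coloring is \emph{proper} if edges with a common endpoint get different colors, and a subgraph is \emph{rainbow} if no color is repeated on it. The notation $G\to H$ means that no proper coloring of $G$ avoids a rainbow copy of $H$.

Axenovich, Knauer, Stumpp and Ueckerdt~\cite{AKSU} introduced three ways to count the edges needed to force such a copy. The {\bf size anti-Ramsey number} $AR_s(H)$ is the minimum of $|E(G)|$ over all $G\to H$. In the online game, Builder presents edges one by one and Painter colors each at once, keeping the coloring proper. The {\bf online anti-Ramsey number} $AR_o(H)$ is the number of edges Builder needs to force a rainbow $H$. The {\bf First-Fit anti-Ramsey number} $AR_{FF}(H)$ is the number she needs when Painter always takes the least admissible color. Thus
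\begin{equation}\label{eq:chain}
AR_{FF}(H)\le AR_o(H)\le AR_s(H).
\end{equation}
The main results of~\cite{AKSU}, collected in Table~1 there, bound these numbers for general graphs, paths $P_k$, cycles $C_k$ and matchings with $k$ edges, and complete graphs. They include the bound $AR_s(H)\ge (k-1)^2/(2\Delta)$ for graphs with $k$ edges and maximum degree $\Delta$.

\smallskip\noindent
\textbf{Our Results.}
For every fixed $\Delta$ we determine exactly when this lower bound is asymptotically tight. It is tight for paths and cycles, which settles Problem~2 of~\cite{AKSU} asymptotically. We raise the lower bound on $AR_o(K_n)$ from order $n^3$ to $n^4/\log n$. This separates $AR_o$ from $AR_{FF}$, as asked in Problem~4 of~\cite{AKSU}. We do not know whether the logarithm is needed for $K_n$, but we prove that it is needed for $K_{n,n}$. We also answer Problem~3 of~\cite{AKSU}. Table~\ref{tab} lists the new bounds.

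\begin{table}[h]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
$H$ & number & earlier bounds & this paper\\
\midrule
$P_k$ & $AR_s$ & $\frac14k^2$ to $(\frac12+o(1))k^2$ \cite{AKSU,APS} & $(\frac14+o(1))k^2$\\
$C_k$ & $AR_s$ & $(\frac14-o(1))k^2$ to $k^2$ \cite{AKSU} & $(\frac14+o(1))k^2$\\
$K_n$ & $AR_o$ & $(\frac16-o(1))n^3$ to $\frac14n^4$ \cite{AKSU} & $\Omega(n^4/\log n)$\\
$K_{n,n}$ & $AR_o$, $AR_s$ & $\Omega(n^3)$ to $O(n^4)$ \cite{AKSU,GH} & $\Theta(n^4/\log n)$\\
$T_r(n)$, $r\ge3$ & $AR_s$ & $\Theta(n^6/\log^2n)$ for $r=n$ \cite{A} & $\Theta(n^6/\log^2 n)$\\
bounded degeneracy & all three & & $\Theta(\sigma(H))$\\
any & $AR_{FF}$ & $\le(\tau+1)k$ \cite{AKSU} & $\le(\tau+1)k/2$\\
\bottomrule
\end{tabular}
\vspace{0.5em}
\caption{Here $k$ is the number of edges, $\tau$ is the vertex cover number, $T_r(n)$ is the balanced complete $r$-partite graph on $n$ vertices, and $\sigma$ is defined in Section~\ref{sec:comp}.}
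\label{tab}
\end{table}

\noindent
\textbf{Related Work.}
By results of Babai~\cite{B} and Alon, Lefmann and R\"odl~\cite{ALR}, the least $N$ with $K_N\to K_n$ is $\Theta(n^3/\log n)$. Alon~\cite{A} proved that $AR_s(K_n)=\Theta(n^6/\log^2n)$, closing the gap left for this number in~\cite{AKSU}. Our Painter adapts the random colorings of Babai and Alon to the online game. She treats edges differently according to the current degrees of their ends, a device used for online Ramsey numbers by Conlon, Fox, Grinshpun and He~\cite{CFGH}.

The best earlier bounds for paths come from complete host graphs. Alon, Pokrovskiy and Sudakov~\cite{APS} found almost spanning rainbow cycles in properly colored complete graphs. Recently Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} proved that $K_{k+2}\to P_k$ for large $k$. A complete host for $P_k$ or $C_k$ has at least $\binom k2$ edges, about twice as many as ours. We borrow from~\cite{APS} the idea of reserving a random set of colors.

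Gilboa and Hefetz~\cite{GH} study host graphs of small maximum degree. As recorded there, $K_{n,N}\to K_{n,n}$ for $N=(n^2-n+1)(n-1)+1$, and this $N$ is optimal if $n-1$ is a prime power. We show that enlarging the small side to $4n$ saves a factor of order $\log n$.

\smallskip\noindent
\textbf{Organization of the Paper.}
\begin{itemize}
\item Section~\ref{sec:comp} shows that the three numbers have the same order for graphs of bounded degeneracy, and gives the new bound on $AR_{FF}$.
\item Section~\ref{sec:sparse} contains the characterization and the results for paths and cycles.
\item Section~\ref{sec:online} gives the strategy for Painter.
\item Section~\ref{sec:dense} treats Tur\'an graphs.
\end{itemize}

Throughout, $H$ has at least one edge and no isolated vertices, $[t]=\{1,\dots,t\}$, and logarithms are natural. Our greedy embeddings rest on the following consequence of properness. If the next vertex has $a$ embedded neighbors and $b$ colors are forbidden, then at most $ab$ of its possible images would create an edge of a forbidden color, and the $a$ new edges always have distinct colors.

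\section{Comparison of the Three Numbers}\label{sec:comp}

Let $f(j)=f_H(j)$ be the least number of edges that remain after deleting at most $j$ vertices from $H$, and let
$$\sigma(H)=\sum_{j\ge0}f(j).$$
This is a relaxation of the min sum vertex cover of Feige, Lov\'asz and Tetali~\cite{FLT}, in which the deleted sets have to be nested.

\begin{theorem}\label{thm:sigma}
There is an absolute constant $C$ such that every $d$-degenerate graph $H$ satisfies
$$\sigma(H)/4\le AR_{FF}(H)\le AR_o(H)\le AR_s(H)\le Cd^4\sigma(H).$$
\end{theorem}
\begin{proof}
Let $G$ be colored by First-Fit and contain a rainbow $H$. Choose edges $e_0,e_1,\dots$ of this copy for as long as possible, where $e_i$ has the largest color among the edges disjoint from $e_0,\dots,e_{i-1}$. There are at least $f(2i)$ such edges, so $e_i$ has color at least $f(2i)$. By the First-Fit rule, $e_i$ meets at least $f(2i)$ edges of $G$, counting itself. No edge meets more than two of the $e_i$, so $2|E(G)|\ge\sum_if(2i)\ge\sigma(H)/2$.

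By~\eqref{eq:chain} only the last inequality remains. Let $r\ge0$ be least with $2^r\ge\tau$, where $\tau$ is the vertex cover number. Fix a vertex set attaining each $f(j)$. For $0\le i\le r$ let $T_i$ be the union of these sets for $j=1,2,4,\dots,2^i$. Obtain $S_i$ from $T_i$ by repeatedly adding vertices with at least $2d$ neighbors in the current set. If $x$ vertices are added, then $2dx\le d(|T_i|+x)$, so $|S_i|\le2|T_i|<2^{i+2}$. The sets $S_i$ are nested and $S_r$ is a vertex cover.

Put $g_0=f(0)$ and $g_i=f(2^{i-1})$ for $i\ge1$. The host $G$ has a clique $W_r$ with subsets $W_0\subset\dots\subset W_r$ of sizes $|W_i|=16d^22^i$. For each $i$ it also has a set $X_i$ of $5d^2(g_i+2^{r+2})$ new vertices, completely joined to $W_i$. Since $f(j)\ge\tau-j$, we have $4^r\le4\tau^2\le8\sigma(H)$. Since $f$ is nonincreasing, $\sum_i2^ig_i\le4\sigma(H)$. Hence $|E(G)|=O(d^4\sigma(H))$.

Color $G$ properly. First embed $S_0,S_1\setminus S_0,\dots,S_r\setminus S_{r-1}$, each in a degeneracy order, mapping $S_i$ into $W_i$. Every vertex has at most $3d$ earlier neighbors. So at most $3d\cdot d|S_i|+|S_i|<|W_i|$ images are excluded for a vertex of $S_i$.

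The remaining vertices are independent and have degree less than $2d$. The \emph{depth} of such a vertex $v$ is the least $i$ with $N(v)\subseteq S_i$. At most $g_i$ vertices have depth at least $i$, because for $i\ge1$ each of them has its own edge in $H-S_{i-1}$. Embed them in order of decreasing depth, mapping depth $i$ into $X_i$. At most $2d(d2^{r+2}+2dg_i)+g_i<|X_i|$ images are excluded, so $G\to H$.
\end{proof}

The next bound answers Problem~3 of~\cite{AKSU}. Stars attain it.

\begin{proposition}
If $H$ has $k$ edges and vertex cover number $\tau$, then $AR_{FF}(H)\le(\tau+1)k/2$.
\end{proposition}
\begin{proof}
Order a minimum cover $u_1,\dots,u_\tau$ so that, among the remaining cover vertices, $u_i$ has the largest degree $d_i$ in $H-\{u_1,\dots,u_{i-1}\}$. Then $d_1\ge\dots\ge d_\tau$. Put $k_i=d_i+\dots+d_\tau$ and $k_{\tau+1}=0$. Give these $d_i$ edges at $u_i$ the colors $k_{i+1}+1,\dots,k_i$, and attach pendant edges of colors $1,\dots,k_{i+1}$ to $u_i$. This coloring is proper, $H$ is rainbow, and every edge meets all smaller colors. So First-Fit reproduces it if the edges are presented in order of their colors. The number of edges is $\sum_ik_i=\sum_iid_i\le(\tau+1)k/2$.
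\end{proof}

\section{Size Anti-Ramsey Numbers of Bounded Degree Graphs}\label{sec:sparse}

In this section $\Delta$ is fixed, and $H$ has $k$ edges and maximum degree at most $\Delta$.

\begin{definition}
The graph $H$ is \emph{$(\Delta,\eta)$-splittable} if it has a bipartite subgraph $F$ with at least $(1-\eta)k$ edges such that one part of $F$ has at most $k/\Delta$ vertices and every component of $F$ has at most $\eta k$ edges.
\end{definition}

\begin{theorem}\label{thm:char}
For any sequence of graphs $H$ with maximum degree at most $\Delta$ and $k\to\infty$ edges,
$$AR_s(H)=(1+o(1))\frac{k^2}{2\Delta}\quad\text{if and only if}\quad H\text{ is }(\Delta,o(1))\text{-splittable.}$$
\end{theorem}

\begin{corollary}
Both $AR_s(P_k)$ and $AR_s(C_k)$ equal $(1/4+o(1))k^2$.
\end{corollary}
\begin{proof}
Delete at most two edges to get a path of even length. Its smaller part has at most $k/2$ vertices. Deleting every $\lceil\sqrt k\rceil$-th edge shows that both graphs are $(2,o(1))$-splittable.
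\end{proof}

In the same way, a square grid with $k$ edges has size anti-Ramsey number $(1/8+o(1))k^2$. In contrast, $\Delta$-regular bipartite expanders exceed $k^2/(2\Delta)$ by a constant factor. Theorem~\ref{thm:char} follows from the next three lemmas. The first gives the lower bound of~\cite{AKSU} in the form that we need.

\begin{lemma}\label{lem:peel}
Let $G\to H$ and $k\ge\Delta$. Order $V(G)$ so that $v_j$ has maximum degree $D_j$ in $G-\{v_1,\dots,v_{j-1}\}$. Then $D_j\ge k-\Delta j$ for $1\le j\le k/\Delta$, and
$$|E(G)|=\sum_jD_j\ge\sum_{1\le j\le k/\Delta}(k-\Delta j)\ge\frac{k^2}{2\Delta}-k.$$
\end{lemma}
\begin{proof}
Color $G-\{v_1,\dots,v_{j-1}\}$ with $D_j+1$ colors by Vizing's theorem, and give every other edge a new color. A rainbow copy of $H$ has at most $D_j+1+\Delta(j-1)$ edges, so $D_j\ge k-\Delta j$. The second sum is at least $\int_1^{k/\Delta}(k-\Delta x)\,dx=(k-\Delta)^2/(2\Delta)$.
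\end{proof}

\begin{lemma}\label{lem:upper}
For every $\varepsilon>0$ there is $\eta>0$ such that, for large $k$, every $(\Delta,\eta)$-splittable $H$ satisfies $AR_s(H)\le k^2/(2\Delta)+\varepsilon k^2$.
\end{lemma}
\begin{proof}
Let $L\ge6$ be an integer. The host $G$ consists of $L$ disjoint complete bipartite graphs with parts $A_i,B_i$, and a further set $R$ of vertices, each adjacent to all other vertices of $G$. The sizes are
$$|A_i|=\Bigl\lceil\frac k{\Delta L}+\frac{2k}{L^2}\Bigr\rceil,\qquad |B_i|=\Bigl\lceil\frac{(i+5)k}L\Bigr\rceil\le2k,\qquad |R|=\Bigl\lceil\frac k{L^2}\Bigr\rceil.$$
Then $G$ has $O(Lk)$ vertices and $k^2/(2\Delta)+O(k^2/L)$ edges. Fix $L$ so that the error term is at most $\varepsilon k^2$, and put
$$p=\frac1{4L},\qquad\rho=\frac{p^\Delta}{2L^2},\qquad\theta=\frac\rho{6\Delta^2},\qquad\beta=\frac\theta{(4L)^{\Delta+1}},\qquad\eta=\frac\beta{3\Delta}.$$
Consider any proper coloring of $G$.

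\begin{claim*}
A set of colors can be \emph{reserved} so that the following hold.
\begin{enumerate}
\item[(R1)] Each vertex of $A_i$ has at most $k/L$ edges of reserved colors to $B_i$.
\item[(R2)] For each set $Q$ of at most $\Delta$ vertices, at least $\rho k$ vertices of $R\setminus Q$ have only reserved colors on their edges to $Q$.
\end{enumerate}
\end{claim*}

Reserve each color independently with probability $p$. The count in (R1) has mean at most $k/(2L)$, and the count in (R2) has mean at least $p^\Delta(|R|-\Delta)=(2-o(1))\rho k$. Each count depends on $O(k)$ colors, and one color changes it by at most $\Delta$. By the bounded differences inequality, each condition fails with probability $e^{-\Omega(k)}$. There are polynomially many conditions, so the claim follows.

\smallskip
Let $F$ be as in the definition, with no isolated vertices and with parts $A,B$, where $|A|\le k/\Delta$. Distribute its components into groups $F_1,\dots,F_L$, closing a group once it has at least $k/(\Delta L)$ vertices of $A$. Each group has at most $k/(\Delta L)+\eta k$ vertices of $A$, and hence at most $k/L+k/L^2$ edges. So $F_i$ has at most $2k/L$ vertices of $B$, and $F_1\cup\dots\cup F_i$ has at most $(i+1)k/L$ edges.

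We treat the groups in order, one component at a time, mapping the two parts of $F_i$ into $A_i$ and $B_i$. The embedding will be rainbow and avoid reserved colors. In each component we may \emph{postpone} a fraction of at most $\theta$ of the vertices in $B$.

Let $F'\subseteq F_i$ be the next component, and let $X\subseteq A_i$ and $Y\subseteq B_i$ be the sets of unused vertices. Then $|X|\ge k/L^2$. Call an edge between $X$ and $Y$ \emph{free} if its color is neither reserved nor used by an earlier component. Each vertex of $X$ has at least
$$\frac{(i+5)k}L-\frac{2k}L-\frac{(i+1)k}L-\frac kL=\frac kL$$
free edges. Vertices of $Y$ with fewer than $|X|/(4L)$ free edges account for at most $|X|k/(2L)$ free edges. Hence the set $Y'$ of the other vertices of $Y$ has size at least $k/(2L)$.

We now use dependent random choice, see~\cite{FS}. Call a tuple of vertices of $X$ \emph{poor} if it has fewer than $\beta k$ common neighbors along free edges. Summed over $y\in Y'$, the free neighborhoods of the vertices $y$ contain at most $\beta k|X|^\Delta$ poor $\Delta$-tuples. So one of these neighborhoods, say $U$, contains at most
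$$2L\beta|X|^\Delta\le2L\beta(4L)^\Delta|U|^\Delta=\theta|U|^\Delta/2$$
of them. Also $|U|\ge k/(4L^3)>\eta k$. For large $k$, at most a $\theta$ fraction of the $\Delta$-tuples of distinct vertices of $U$ are poor. The same holds for shorter tuples, because every extension of a poor tuple is poor.

By averaging, there is an injection of $A\cap V(F')$ into $U$ under which at most a $\theta$ fraction of the vertices of $B\cap V(F')$ have their $F$-neighborhoods mapped to poor tuples. Postpone these vertices and embed the others greedily along free edges. Each has at least $\beta k$ possible images. The vertices and colors already used for $F'$ exclude at most $(\Delta+1)\eta k<\beta k$ of them. This completes the step for $F'$.

Finally, let $S$ consist of all postponed vertices and all ends of edges in $E(H)\setminus E(F)$. Then $|S|\le\theta k+2\eta k\le2\theta k$. Discard any images of vertices in $S$. What is left is a rainbow copy of $H-S$ without reserved colors. Embed $S$ into $R$ greedily, using only reserved colors. By (R2) each vertex has at least $\rho k$ possible images, and at most $(\Delta^2+1)|S|<\rho k$ are excluded. Thus $G\to H$.
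\end{proof}

For the converse, we color a nearly optimal host so that a rainbow copy must mostly use the largest colors at its high degree vertices. We place those colors on edges that form small components.

\begin{lemma}\label{lem:converse}
For every $\eta\in(0,1)$ there is $\varepsilon>0$ such that, for large $k$, every $H$ with $AR_s(H)\le k^2/(2\Delta)+\varepsilon k^2$ is $(\Delta,\eta)$-splittable.
\end{lemma}
\begin{proof}
Let $G\to H$ have at most $k^2/(2\Delta)+\varepsilon k^2$ edges, and take $v_j,D_j$ from Lemma~\ref{lem:peel}. Put
$$m=\lfloor k/\Delta\rfloor,\qquad s=\lceil\sqrt\varepsilon\,k\rceil,\qquad t=(\Delta+2)s.$$
The numbers $D_j-(k-\Delta j)$ for $j\le m$ are nonnegative and sum to at most $2s^2$. So among any $s$ consecutive ones, some number is at most $2s$. As $D_j$ is nonincreasing, for $s<j\le m$ we get
\begin{equation}\label{eq:D}
D_j\le k-\Delta(j-s+1)+2s\le\Delta(m-j)+t.
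\end{equation}

Write $a_i=v_{m+1-i}$ for $1\le i\le m-s$. Let $A$ be the set of these vertices and $B=\{v_j:j>m\}$. We say that $a_i$ \emph{owns} its edges to $B\cup\{a_1,\dots,a_{i-1}\}$. By~\eqref{eq:D} we may add pendant edges, with their new ends in $B$, so that $a_i$ owns exactly $p_i=\Delta i+t$ edges.

The edges without an owner lie in $G[B]$ or meet $\{v_1,\dots,v_s\}$. We color them properly with colors larger than all $p_i$, using only $t+1$ colors on $G[B]$. This is possible by~\eqref{eq:D} and Vizing's theorem. However the coloring is completed, a rainbow copy of $H$ has at most $\Delta s+t+1\le2t$ edges without an owner. Its degrees on $A$ sum to at most $k$, so it also has at most $2t$ edges inside $A$. Hence all but $4t$ of its edges join $A$ to $B$.

If $\Delta\le2$, these edges form paths and cycles. Deleting $O(1/\eta)$ more edges makes all components small enough, and we are done for small $\varepsilon$. From now on let $\Delta\ge3$. Put
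$$r=\lceil2/\eta\rceil,\qquad i_0=\lfloor\eta k/(2\Delta)\rfloor,\qquad g=\lfloor i_0/(2r)\rfloor.$$
Split $A$ evenly into $r$ \emph{classes}, each with at most $\eta k/\Delta$ vertices, and add every vertex of $B$ to a random class. For $i>i_0$ the vertex $a_i$ has at least $p_i-i\ge2i_0$ neighbors in $B$. By Chernoff's bound we can fix the classes so that each such $a_i$ has at least $2g$ of these neighbors in its own class. The colors in $[p_i]$ larger than $p_i-g$ are the \emph{top colors} of $a_i$.

\begin{claim*}
The owned edges have a proper coloring in which those owned by $a_i$ receive exactly the colors in $[p_i]$. Moreover, for $i>i_0$, each of them that gets a top color of $a_i$ lies inside $A$ or inside a class.
\end{claim*}

Suppose that the edges owned by $a_1,\dots,a_{i-1}$ have been colored. Considering only these edges, each vertex of $B$ sees fewer than $i$ colors and each color is on fewer than $i$ edges. A top color of $a_i$ lies in $[p_l]$ only if $\Delta(i-l)<g$, so it is on fewer than $g/\Delta$ edges. We color the edges owned by $a_i$ in three steps.

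First take the edges $a_ia_l$ in order of decreasing $l$. Give each the largest color in $[p_i]$ that is missing at both ends. Such a color exists, since at most $2(i-l-1)$ of the $\Delta(i-l)$ colors in $[p_i]\setminus[p_l]$ are present at $a_i$ or $a_l$.

Second, if $i>i_0$, put each top color still missing at $a_i$ on an uncolored edge to a vertex of $B$ that is in the class of $a_i$ and does not see this color. There are at least $2g$ candidates. Fewer than $g$ are taken, and fewer than $g/\Delta$ see the color.

These two steps color at most $i$ edges. This is clear if the second step colors nothing. Otherwise some top color $c$ was missing at $a_i$ throughout the first step. Then $c$ is present at $a_l$ whenever $a_ia_l$ did not get a top color. There are at most $2g/\Delta\le g$ such vertices $a_l$, so at most $2g\le i$ edges have been colored.

Third, there remain $N\ge p_i-i\ge2i$ uncolored edges $a_ib$, all with $b\in B$, and $N$ colors of $[p_i]$ missing at $a_i$. Join the edge $a_ib$ to the color $c$ if $b$ does not see $c$. This auxiliary bipartite graph has minimum degree at least $N-i\ge N/2$. By Hall's theorem it has a perfect matching, which finishes the coloring and proves the claim.

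\smallskip
Take a rainbow copy of $H$ in this coloring. It has at least $k-2t$ owned edges. Let $z$ be the number of those that do not have a top color of their owner. Summing the colors of the owned edges of the copy gives
$$\frac{(k-2t)^2}2\le\sum_{i=1}^{m-s}\Delta p_i-zg\le\frac{k^2}2+kt-zg,$$
so $z\le3kt/g$. Let $F$ consist of the edges of the copy that join some $a_i$ with $i>i_0$ to $B$ and have a top color of $a_i$. It omits at most $4t+3kt/g+\eta k/2$ edges. This is at most $\eta k$ for small $\varepsilon$, since $t=O(\sqrt\varepsilon\,k)$ and $k/g$ is bounded in terms of $\eta$ and $\Delta$. Each component of $F$ lies in one class, so it has at most $\eta k$ edges. As $|A|\le k/\Delta$, the lemma follows.
\end{proof}

\section{Online Anti-Ramsey Numbers}\label{sec:online}

A difficulty in the online game is that Builder may use extra edges to block, at chosen vertices, the colors that Painter would like to repeat. The next lemma shows that this fails against random colors as long as the degrees stay small.

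\begin{lemma}\label{lem:painter}
Let $H$ have $n$ vertices, and let $\ell,D,M$ be positive integers with $\ell^2\ge10^5Dn\log(2M)$. Fix a strategy of Builder that presents at most $M$ edges and marks each as \emph{light} or \emph{heavy} when it is presented, with at most $D$ light edges at any vertex. Then Painter can respond so that every rainbow copy of $H$ has fewer than $\ell$ light edges.
\end{lemma}
\begin{proof}
Every heavy edge gets a new color above $102D$. A light edge draws a uniformly random color from $[100D]$ and \emph{keeps} it if it is missing at both ends. Otherwise it gets any admissible color from $[102D]\setminus[100D]$. If $\ell>102D$ there is nothing to prove. So assume $\ell\le102D$ and put $h=\lfloor\ell/2\rfloor$. The hypothesis gives $200n\le\ell/3\le h\le51D$.

We use a standard estimate. Suppose that events are revealed one at a time and that their conditional probabilities always sum to at most $\mu$. The number $Z$ of them that occur satisfies $\mathbb E e^Z\le e^{(e-1)\mu}$, so
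\begin{equation}\label{eq:tail}
\Pr(Z\ge x)\le e^{2\mu-x}.
\end{equation}

Number the vertices in order of appearance, and fix an injection $\phi:V(H)\to[2M]$. Among the light edges presented in $\phi(H)$, call the first $h$ \emph{early} and the next $h$ \emph{late}. At any moment, let $K$ be the set of colors kept by early edges.

Let $E_1$ be the event that at least $h/2$ early edges do not keep their colors. Each fails to do so with conditional probability at most $1/50$, so $\Pr(E_1)\le e^{-0.46h}$ by~\eqref{eq:tail}.

Let $E_2$ be the event that some vertex $u$ of $\phi(H)$ at some time sees at least $h/8$ colors of $K$. Consider the edge whose coloring first makes a given color both a member of $K$ and present at $u$. There are three cases.
\begin{itemize}
\item It is an early edge at $u$. This happens fewer than $n$ times.
\item It is an early edge that draws a color already present at $u$. There are at most $h$ opportunities, each of conditional probability at most $1/100$.
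\item It is a light edge at $u$ that draws a color already in $K$. There are at most $D$ opportunities, each of conditional probability at most $h/(100D)$.
\end{itemize}
Since $h/8-n\ge h/10$, estimate~\eqref{eq:tail} with $\mu=h/50$ gives $\Pr(E_2)\le ne^{-0.06h}$.

Suppose that $\phi(H)$ becomes a rainbow copy with at least $\ell$ light edges, and that neither $E_1$ nor $E_2$ occurs. When a late edge is presented, we have $|K|\ge h/2$, and at least $h/4$ colors of $K$ are missing at both of its ends. The edge must draw none of these. The probability that this happens for $h$ late edges is at most $(1-h/(400D))^h$.

Using $\ell/3\le h\le51D$, the three probabilities sum to at most
$$(n+2)e^{-h^2/(1000D)}\le(n+2)(2M)^{-11n}<(2M)^{-n}.$$
A union bound over $\phi$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:online}
There is an absolute constant $c>0$ such that, for every $n$-vertex graph $H$ and every $j\in[n]$,
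$$AR_o(H)\ge c\,\frac{j\,f_H(j)^2}{n\log n}.$$
In particular, $AR_o(H)=\Omega(k^2/\log n)$ for every regular graph with $k$ edges, and $AR_o(K_n)=\Omega(n^4/\log n)$.
\end{theorem}
\begin{proof}
Put $\ell=f_H(j)$ and $D=\lfloor\ell^2/(10^6n\log n)\rfloor$. We show that $AR_o(H)\ge j(D+1)/4$. For $D\le1$ this follows from $|E(H)|\ge n/2$.

Otherwise let Builder present at most $M=\lfloor jD/2\rfloor$ edges. Mark an edge light if both ends have degree less than $D$ just before it is presented. At most $2M/D\le j$ vertices ever reach degree $D$, so every copy of $H$ has at least $\ell$ light edges. As $2M\le n^{10}$, Lemma~\ref{lem:painter} applies, and $AR_o(H)\ge M+1>jD/2$.

If $H$ is regular and $n\ge4$, take $j=\lfloor n/4\rfloor$, for which $f_H(j)\ge k/2$.
\end{proof}

By~\cite{AKSU} we have $AR_o(H)\le k^2$ for all $H$, and $AR_{FF}(K_n)=(1/6+o(1))n^3$. So Theorem~\ref{thm:online} determines $AR_o$ up to a logarithmic factor for all regular graphs, and $AR_o(K_n)/AR_{FF}(K_n)=n^{1-o(1)}$.

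\section{Size Anti-Ramsey Numbers of Dense Graphs}\label{sec:dense}

We first note that Alon's theorem for cliques holds for all graphs far from bipartite. The proof combines the split by degrees from~\cite{AKSU} with a random coloring, as in~\cite{A}.

\begin{theorem}\label{thm:far}
Fix $\alpha>0$. If $H$ has $n$ vertices and cannot be made bipartite by deleting fewer than $\alpha n^2$ edges, then $AR_s(H)=\Theta(n^6/\log^2n)$. This applies to $T_r(n)$ for all $3\le r\le n$.
\end{theorem}
\begin{proof}
The upper bound holds because $K_N\to K_n$ for some $N=O(n^3/\log n)$~\cite{ALR}. Put $\ell=\lceil\alpha n^2\rceil$ and $D=\lfloor\ell^2/(10^6n\log n)\rfloor$, and let $G$ have at most $D^2/2$ edges. The set $V'$ of vertices of degree more than $D$ has size at most $D$. Call the edges between $V'$ and its complement heavy and all others light. Every vertex has at most $D$ light edges, and every copy of $H$ has at least $\ell$ of them. By Lemma~\ref{lem:painter}, $G\not\to H$.

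For the last sentence, $T_r(n)$ has at least $\lfloor n^2/3\rfloor$ edges, while its bipartite subgraphs have at most $n^2/4$.
\end{proof}

For $K_{n,n}$ we need a fact about the greedy independent set of a graph with ordered vertices. The following procedure, due to Nguyen and Onak~\cite{NO}, decides whether $v$ belongs to that set. To \emph{test} $v$, recursively test its earlier neighbors in increasing order. Reject $v$ as soon as one of them is accepted, and accept $v$ if none is.

\begin{lemma}[Yoshida, Yamamoto and Ito~\cite{YYI}]\label{lem:yyi}
Given a graph $(V,E)$, order $V$ uniformly at random and test a uniformly random vertex. The expected number of vertices tested in the course of the procedure is at most $1+|E|/|V|$.
\end{lemma}

\begin{theorem}\label{thm:bip}
For large $n$ and $N=\lceil10^4n^3/\log n\rceil$ we have $K_{4n,N}\to K_{n,n}$. Consequently both $AR_o(K_{n,n})$ and $AR_s(K_{n,n})$ are $\Theta(n^4/\log n)$.
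\end{theorem}
\begin{proof}
The second statement follows from the first, Theorem~\ref{thm:online} and~\eqref{eq:chain}.

Let the properly colored host have parts $W$ and $X$ of sizes $4n$ and $N$. For distinct $x,y\in X$, let $\mu(x,y)$ be the number of colors present at both. Let $\lambda(x,y)$ be the set of $u\in W$ for which $ux$ or $uy$ has such a color. Put $\mu(x,x)=0$ and $\lambda(x,x)=\emptyset$. By properness, for all $x\in X$ and $u\in W$,
\begin{equation}\label{eq:mu}
\sum_y\mu(x,y)\le16n^2,\qquad|\lambda(x,y)|\le2\mu(x,y),\qquad|\{y:u\in\lambda(x,y)\}|\le8n.
\end{equation}
Distinct $x,y$ \emph{clash over} $S\subseteq W$ if an edge from $x$ to $S$ and an edge from $y$ to $S$ have the same color. This depends only on $S\cap\lambda(x,y)$. For a uniformly random $S$, the probability of no clash is at least $2^{-\mu(x,y)}$.

Let $m=\lceil n^{1.01}\rceil$. Choose $x_1,\dots,x_m\in X$ and $S\subseteq W$ uniformly and independently. Let $\Gamma$ be the graph on $[m]$ in which $j$ and $l$ are adjacent if $x_j,x_l$ clash over $S$. Define $\Gamma^*$ in the same way, but with an independent copy of $S$ for each pair $\{j,l\}$. Let $I$ and $I^*$ be the greedy independent sets of these graphs for the order $1,\dots,m$. We show that $I^*$ is large and then compare $I$ with it.

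Expose $\Gamma^*$ one index at a time. While at most $2n$ indices have been accepted, \eqref{eq:mu} and Jensen's inequality show that the next one is accepted with conditional probability at least $2^{-32n^3/N}\ge n^{-0.004}$. Since $mn^{-0.004}/n\to\infty$, we obtain $\mathbb E|I^*|\ge(2-o(1))n$.

Call a pair $x\ne y$ \emph{ordinary} if $\mu(x,y)\le\sqrt n$ and at most $n^{3/2}$ vertices $v$ satisfy $\lambda(x,v)\cap\lambda(y,v)\ne\emptyset$. For fixed $x$, at most $\sum_v|\lambda(x,v)|\cdot8n\le256n^3$ pairs $(v,y)$ have such an intersection. Together with~\eqref{eq:mu}, this shows that $x$ forms an ordinary pair with all but $O(n^{3/2})$ vertices. Call a list of vertices of $X$ \emph{clean} if all its pairs are ordinary and their sets $\lambda$ are pairwise disjoint.

A clean list of length at most $z$ stays clean when $y$ is appended, for all but $O(z^3n^{3/2})$ vertices $y$. Indeed, $O(zn^{3/2})$ choices create a pair that is not ordinary, and at most $z^2n^{3/2}$ choices create two new sets $\lambda$ that meet. The old sets $\lambda$ cover at most $z^2\sqrt n$ vertices, so by~\eqref{eq:mu} at most $z\cdot z^2\sqrt n\cdot8n$ choices create a new set that meets an old one.

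Now test a uniformly random index $i$ in $\Gamma^*$, exposing the randomness as follows. First reveal $x_i$. When an index $j$ is tested for the first time, go through the unrevealed indices $l$, ask whether $\mu(x_j,x_l)>0$, and reveal $x_l$ if so. Then expose the edges of $\Gamma^*$ at $j$. They all lead to revealed indices.

\begin{claim*}
With probability $1-o(n^{-0.01})$, the list of revealed vertices is clean.
\end{claim*}

The distribution of $\Gamma^*$ is invariant under permutations of $[m]$, and by~\eqref{eq:mu} its expected number of edges is at most $8m^2n^2/N$. By Lemma~\ref{lem:yyi}, the expected number of tested indices is $O(n^{0.01}\log n)$. Stop the procedure if it is about to test more than $n^{0.03}$ indices. By Markov's inequality this has probability $o(n^{-0.01})$.

At most $n^{0.03}m$ questions are now asked. At each of them, $x_l$ is conditionally uniform on a set of at least $N-16n^{2.03}\ge N/2$ vertices. So the expected number of revealed indices is $O(n^{0.04}\log n)$, and with probability $1-o(n^{-0.01})$ it is at most $z=n^{0.06}$. The probability that one of the first $z$ revealed vertices spoils cleanliness is
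$$O\bigl(n^{0.03}m\cdot z^3n^{3/2}/N\bigr)=O(n^{-0.28}\log n).$$
This proves the claim.

\smallskip
Fix $i$ and $x_1,\dots,x_m$. A run of the procedure is specified by the edges and non-edges that it exposes among the revealed indices. If the revealed list is clean, then in $\Gamma$ these depend on disjoint parts of $S$. Such a run therefore has the same probability in $\Gamma$ as in $\Gamma^*$. Averaging, we get $\Pr(i\in I)\ge\Pr(i\in I^*)-o(n^{-0.01})$, and multiplying by $m$ gives $\mathbb E|I|\ge(2-o(1))n$.

The outcomes in which $|S|<n$ or two of the $x_j$ coincide contribute at most $m(e^{-\Omega(n)}+m^2/N)=o(n)$ to this expectation. So in some outcome $|S|\ge n$, $|I|\ge n$, and the $x_j$ are distinct. The complete bipartite graph between $S$ and $\{x_j:j\in I\}$ is then rainbow.
\end{proof}

\section{Concluding Remarks and Open Questions}

We have not determined the order of $AR_o(K_n)$, which lies between $n^4/\log n$ and $n^4$. By Theorem~\ref{thm:bip}, the bound of Theorem~\ref{thm:online} cannot be improved for dense regular graphs in general. A better strategy for Painter would have to use more than the density of $K_n$.

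\begin{prob}
Is $AR_o(K_n)=\Theta(n^4)$?
\end{prob}

Theorem~\ref{thm:sigma} gives the order of $AR_s(T)$ for every tree, but Theorem~\ref{thm:char} gives the leading constant only for splittable ones.

\begin{prob}
Determine $AR_s(T)$ asymptotically for all trees of bounded degree.
\end{prob}

Finally, our bound for paths and the First-Fit bound of~\cite{AKSU} place $AR_o(P_k)$ between $(1/8-o(1))k^2$ and $(1/4+o(1))k^2$.

\begin{prob}
Does $AR_o(P_k)/k^2$ converge, and to what value?
\end{prob}

\end{document}
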